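# Line shape of thermal resonance and heat pumping in harmonically driven segmented Frenkel-Kontorova lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically two Frenkel-Kontorova lattices joined by a time-modulated spring and attached to Langevin reservoirs at different temperatures. For arbitrary anharmonicity we prove a formula for both heat fluxes at weak coupling. It implies that thermal resonance always exists and that the two resonance curves enclose equal areas. In long lattices each curve reproduces the velocity spectrum of its own contact oscillator, so the overlap of the phonon bands is not a selection rule. We exhibit a regime in which the absolute maximum lies outside that overlap. We also prove that the anharmonic model pumps heat out of the cold reservoir, for any temperature ratio, when the hot segment is sufficiently stiff. The cooling power is obtained without assuming weak coupling.

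## I. Introduction

Removing heat from a nanoscale junction, and choosing where it goes, is a central aim of phononics [1]. A static asymmetry can rectify a heat current, but reversing one requires work. A simple way to supply this work is to modulate the bond between two dissimilar lattices.

For Frenkel-Kontorova (FK) segments, molecular dynamics shows that the flux peaks at a particular driving frequency [2], an effect called thermal resonance. Romero-Bastida [3] concluded that at weak coupling the resonance is confined to the overlap of the two phonon bands, and found that the softer segment receives more heat. This picture was extended to next-nearest-neighbor interactions [4] and to other substrate periods [5]. In Ref. [5] some peaks fell slightly outside the overlap, and a more complete description was called for.

References [3,5] also asked whether the anharmonic model can act as a heat pump. A pump reported for a force-driven FK lattice [6] was later shown to be absent [7]. Modulated harmonic networks have been treated with Green's functions [8–10], and these can refrigerate [9,10]. Cooling of a single oscillator by driving below the frequency of a damped mode, now called sideband cooling, goes back to Dykman [11]. Rigorous results for chains under an additive periodic force cover harmonic lattices and small bounded anharmonicity [12]. For stronger anharmonicity, a formula for the work in terms of the velocity autocorrelation has been derived formally and tested numerically [13].

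Here we treat the model of Ref. [3] with no expansion in the on-site potential. We obtain the weak-coupling fluxes and an equal-area rule (Theorem 1), the line shape that replaces the overlap criterion (Theorem 2), and an affirmative answer to the heat-pump question (Theorem 3). The pump works by the mechanism of Ref. [11]. What is new is the proof that it overcomes the static leak and the parametric heating in a nonlinear many-body lattice.

Section II defines the model and constructs its periodic state. Section III contains the results and their proofs, and Sec. IV discusses their scope.

## II. The Model

Each segment $\alpha=L,R$ has $n=N/2\ge2$ unit masses, numbered from the reservoir toward the contact, and energy

$$
H_\alpha=\sum_{i=1}^n\Big[\frac{p_i^2}{2}+\frac{k_\alpha}{2}(q_i-q_{i-1})^2+\frac{V_\alpha}{4\pi^2}(1-\cos2\pi q_i)\Big],\tag{1}
$$

with $q_0=0$, $k_\alpha>0$ and $V_\alpha\ge0$. Oscillator 1 is attached to a Langevin reservoir with friction $\gamma$ and temperature $T_\alpha$, where $T_L>T_R$. The displacements of the two contact oscillators are called $x$ (left) and $y$ (right). They interact through $k_C(t)(x-y)^2/2$, with

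$$k_C=k_0s(t),\qquad s(t)=1+\sin\omega t .$$

Reference [3] uses the family $k_R=\lambda k_L$, $V_R=\lambda V_L$.

Let $z=(q,p)$ and let $\mathcal L=\mathcal L_L+\mathcal L_R$ generate the uncoupled dynamics. The full space-time generator is

$$
\mathcal G=\partial_t+\mathcal L+k_0s(t)B,\qquad B=(x-y)(\partial_{p_y}-\partial_{p_x}).
$$

We write $E$ for the average over the periodic state and over one period. Brackets $\langle\cdots\rangle$ denote equilibrium averages of the uncoupled segments, each at its own temperature. By energy balance, the heat flux into reservoir $\alpha$ is

$$
J_\alpha=\gamma\big(E[p_{1,\alpha}^2]-T_\alpha\big)=k_0E[s\,h_\alpha],\tag{2}
$$

where $h_R=(x-y)p_y$ and $h_L=(y-x)p_x$. The system is a heat pump if $J_R<0<J_L$.

Let $\mathcal P$ be the class of smooth functions whose derivatives of every order grow at most polynomially. The letters $c,C$ denote positive constants.

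**Lemma.** Suppose that a time-periodic function $Y$, comparable to $1+|z|^2$, satisfies

$$
\mathcal GY\le-cY+C,\qquad|\partial_{p_{1,\alpha}}Y|^2\le CY.\tag{3}
$$

(i) There is a unique periodic state, and it attracts every initial condition. Each moment $E[Y^m]$ is bounded in terms of $m$, $\gamma T_\alpha$ and the constants in (3). Also, $E[\mathcal Gf]=0$ for periodic $f\in\mathcal P$.

(ii) Condition (3) holds for small $k_0$, uniformly in $\omega$. It also holds for a single segment with a static spring attached to its contact oscillator.

(iii) For the uncoupled or single segments and $f\in\mathcal P$, the function $e^{\tau\mathcal L}f-\langle f\rangle$ and each of its derivatives are bounded by $Ce^{-c\tau}$ times a polynomial.

*Proof.* We adapt the standard Lyapunov and control method for oscillator chains [14]. Itô's formula and (3) give $\mathcal GY^m\le-c_mY^m+C_m$, which bounds the moments.

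Put $X=(x,y)$ and $\zeta=(X,\dot X,\dots,X^{(2n-1)})$. Each equation of motion can be solved for the displacement of the next oscillator toward the reservoir. Hence $z\mapsto\zeta$ is a triangular bijection which, like its inverse, belongs to $\mathcal P$. In these coordinates

$$dX^{(2n-1)}=b(t,\zeta)\,dt+\Sigma\,dw,$$

where $b\in\mathcal P$, $w$ is a planar Brownian motion, and $\Sigma$ is constant and invertible.

Fix a time $t_0$, equal to the period in the driven case. Any two values of $\zeta$ are joined in time $t_0$ by a polynomial path $X(t)$. By the support theorem and continuity in the initial point, every ball is reached with a probability bounded below on compact sets of initial points.

Given a vector $\xi$, choose a polynomial $h(t)$ such that $\hat h=(h,\dots,h^{(2n-1)})$ equals $\xi$ at time $0$ and vanishes at $t_0$. Vary the initial point along $\xi$ and the noise along $\int u\,dt$, with $u=\Sigma^{-1}(h^{(2n)}-\nabla b\cdot\hat h)$. The path then varies along $\hat h$, so its end point does not move. Gaussian integration by parts gives the Bismut-type formula [15]

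$$
\partial_\xi\,\mathbb E f(\zeta_{t_0})=-\mathbb E\Big[f(\zeta_{t_0})\int_0^{t_0}u\cdot dw\Big].\tag{4}
$$

The transition law is therefore continuous in total variation. Consequently the laws at time $2t_0$, started from any two points of a compact set, have a uniformly positive overlap.

Harris' theorem [16] states that this overlap, together with the drift inequality for $Y^m$, yields a unique invariant law and geometric convergence in the norm $\sup|f|/Y^m$. This proves (i).

For (ii), delete the noise, the coupling and the sine forces. The remaining linear system is exponentially stable, because no normal mode vanishes at site 1. Take for $Y$ one plus its quadratic Lyapunov form. The sine forces are bounded, and the coupling contributes at most $Ck_0|z|^2$, so (3) follows.

For (iii), note that in the variables $z$ all derivatives of the drift are bounded, and hence so are those of the flow over finite times. Differentiating (4) shows that evolution over $t_0$ gains one derivative at the cost of a polynomial weight. Apply this repeatedly to the bound from Harris' theorem. ∎

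## III. Results

We begin with weak coupling. Define the equilibrium correlations

$$
C_y(\tau)=\langle y(0)y(\tau)\rangle,\qquad v_R(\tau)=\frac{\langle p_y(0)p_y(\tau)\rangle}{T_R},\qquad D_R(\tau)=\langle(yp_y)(0)\,(yp_y)(\tau)\rangle,
$$

and likewise $C_x,v_L,D_L$. Let $S_f$ be the Fourier transform of the autocovariance of $f$. Let $\rho_\alpha$ be the transform of $v_\alpha$, so that $\int\rho_\alpha\,d\Omega/2\pi=1$. Finally put $U=\langle x^2\rangle+\langle y^2\rangle$.

**Theorem 1.** For any fixed $N$, $\gamma$, $k_\alpha$, $V_\alpha$ and $T_\alpha$, we have $J_\alpha=k_0^2j_\alpha(\omega)+O(k_0^3)$ uniformly in $\omega$. The coefficients are $j_R=j^0+e_R$ and $j_L=-j^0+e_L$, where

$$
j^0=\frac12\Big(\frac1{T_R}-\frac1{T_L}\Big)\int\frac{d\Omega}{2\pi}\,\Omega^2S_x(\Omega)S_y(\Omega),\tag{5}
$$

$$
e_R(\omega)=\frac14\int\frac{d\Omega}{2\pi}\,S_y(\Omega)S_x(\omega-\Omega)\,\Omega\Big[\frac{\Omega}{T_R}+\frac{\omega-\Omega}{T_L}\Big]+\frac{\omega^2S_{y^2}(\omega)}{16\,T_R}.\tag{6}
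$$

The function $e_L$ follows by exchanging the segments. Moreover $j_L/T_L+j_R/T_R\ge0$, and

$$
\int_0^\infty e_L\,d\omega=\int_0^\infty e_R\,d\omega=\frac\pi4\,U.\tag{7}
$$

*Proof.* For periodic $f\in\mathcal P$ set

$$\mathcal Rf(t)=\int_0^\infty\big[e^{\tau\mathcal L}f(t+\tau)-\langle f(t+\tau)\rangle\big]d\tau .$$

By the Lemma, $\mathcal R$ preserves $\mathcal P$ with bounds independent of $\omega$. It satisfies $(\partial_t+\mathcal L)\mathcal Rf=\langle f\rangle-f$. The identity $E[\mathcal G\mathcal Rf]=0$ therefore reads

$$E[f]=\overline{\langle f\rangle}+k_0E[sB\mathcal Rf],$$

where the bar is a period average. Using it twice in (2), with $\langle h_\alpha\rangle=0$, gives

$$
J_\alpha=k_0^2\,\overline{\langle sB\mathcal R\,sh_\alpha\rangle}+k_0^3\,E[(sB\mathcal R)^2sh_\alpha].
$$

The last expectation is bounded uniformly in $\omega$ and in small $k_0$.

Integration by parts in the momenta gives $\langle Bf\rangle=\langle\sigma f\rangle$, with $\sigma=h_L/T_L+h_R/T_R$. Since $\overline{s(t)s(t+\tau)}=1+\frac12\cos\omega\tau$, we obtain the Green-Kubo form

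$$
j_\alpha=\int_0^\infty\big(1+\tfrac12\cos\omega\tau\big)K_\alpha(\tau)\,d\tau,\qquad K_\alpha(\tau)=\langle\sigma(0)h_\alpha(\tau)\rangle.\tag{8}
$$

The segments are independent, and each is symmetric under $z\to-z$. Hence

$$
K_R=C_xv_R-\frac{C_x'C_y'}{T_L}+\frac{D_R}{T_R}.\tag{9}
$$

Now use $T_Rv_R=-C_y''$ and $D_R=-\frac14\partial_\tau^2\langle y^2(0)y^2(\tau)\rangle$. The constant term of (8) gives (5), and the cosine term gives (6).

The combination $K_L/T_L+K_R/T_R$ is the autocovariance of $\sigma$. Its transform is nonnegative, which proves the inequality. Finally, $4e_\alpha$ is the Fourier transform of $K_\alpha(|\tau|)$, and $K_L(0)=K_R(0)=U$. Fourier inversion gives (7). ∎

The product of the two spectra, which measures their overlap, governs the static flux (5). The driven part (6) contains instead their convolution, together with a term that involves one segment alone.

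The total $e_L+e_R$ vanishes at $\omega=0$ and at infinity, and it has positive area. Thus thermal resonance exists for all parameter values, whether or not the bands overlap. Equation (7) also shows that no structural asymmetry can favor one reservoir at every frequency.

We next determine the shape of the resonance. A tilde denotes convolution in $\omega$ with a normalized Gaussian of fixed width $\delta>0$, which represents a finite frequency resolution.

**Theorem 2.** For any $\gamma$, $k_\alpha$, $V_\alpha$ and $T_\alpha$, there are constants independent of $N$ and $\omega$ such that

$$
U\ge cN,\qquad\Big|\tilde e_\alpha(\omega)-\frac U4\,\tilde\rho_\alpha(\omega)\Big|\le C_\delta.\tag{10}
$$

Thus, up to an error $O(1/N)$, the normalized resonance curve $4\tilde e_\alpha/U$ is the velocity spectrum of contact oscillator $\alpha$. It does not depend on the other segment.

*Proof.* We treat $\alpha=R$ and drop the label. It suffices to prove $U\ge cN$ and

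$$
|K(\tau)-Uv(\tau)|\le Ce^{C\tau},\tag{11}
$$

because smoothing inserts the factor $e^{-\delta^2\tau^2/2}$ in the cosine term of (8).

*Statics.* Write $r_i=q_i-q_{i-1}$ and $\theta_i=q_i\bmod1$. Given all the phases, the $r_i$ are independent, with weights $e^{-kr^2/2T}$ on $\theta_i-\theta_{i-1}+\mathbb Z$. Their conditional moments are uniformly bounded, and their conditional variances are bounded below. Since $y=\sum r_i$, we get $\langle y^2\rangle\ge cn$.

The phases form a Markov chain. Its transition densities are proportional to $g(\theta'-\theta)$ times a function of $\theta'$, where $g$ is the periodized Gaussian. Each step therefore satisfies Doeblin's condition with constant $\min g/\max g>0$.

Let $\mathcal F_m$ be generated by $\theta_m,r_{m+1},\dots,r_n$. Suppose that $A$ depends on $q_1,\dots,q_i$ and that $A'$ is $\mathcal F_m$-measurable, with $m\ge i$. The covariance inequality for uniformly mixing sequences [17] gives

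$$
|\mathrm{Cov}(A,A')|\le2e^{-c(m-i)}\|A\|_2\|A'\|_2.\tag{12}
$$

*Locality.* Define $G=T^{-1}\mathbb E[p_y(0)p_y(\tau)\,|\,q(0)]$. Then $\langle G\rangle=v(\tau)$ and $\|G\|_4\le C$.

Take two initial configurations that are conditionally independent given $\mathcal F_m$, and give them the same momenta and noise. In the variables $(r_i,\theta_i,p_i)$ the equations couple nearest neighbors and are globally Lipschitz. By Gronwall's inequality, the distance

$$d=\sum_ie^{i-n}\big(|r_i-r_i'|+|p_i-p_i'|+\mathrm{dist}(\theta_i,\theta_i')\big)$$

obeys $d(\tau)\le e^{C\tau}d(0)$. Initially only sites $i\le m$ contribute. Hence

$$
\|G-\mathbb E(G|\mathcal F_m)\|_2\le Ce^{C\tau}e^{-(n-m)}.\tag{13}
$$

*Factorization.* Let $i\le j$. Equations (12) and (13), with $m=\lceil(j+n)/2\rceil$, bound $|\mathrm{Cov}(r_ir_j,G)|$ by $Ce^{C\tau}e^{-c(n-j)}$.

Since $\langle r_i\rangle=0$, the same covariance equals $\mathrm{Cov}(r_i,r_j(G-\langle G\rangle))$. For $i<j$, the choice $m=\lfloor(i+j)/2\rfloor$ bounds it by $Ce^{C\tau}e^{-c(j-i)}$, and for $i=j$ this bound is trivial. The geometric mean of the two bounds is summable over $i\le j\le n$, uniformly in $n$. Therefore

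$$|\mathrm{Cov}(y^2,G)|\le Ce^{C\tau}.$$

Now insert $2y(0)y(\tau)=y(0)^2+y(\tau)^2-[y(\tau)-y(0)]^2$ into $D$. By time reversal the first two terms contribute equally. The third contributes $O(\tau^2)$, because $\|y(\tau)-y(0)\|_4\le\tau\|p_y\|_4$. Thus

$$D/T=\langle y^2G\rangle+O(\tau^2)=\langle y^2\rangle v+O(e^{C\tau}).$$

The other terms of (9) are controlled by $|C_x(\tau)-\langle x^2\rangle|\le T_L\tau^2/2$, $|C_x'|\le T_L\tau$ and $|C_y'|\le T_R\tau$. This proves (11). ∎

The physical reason is that a long FK chain is rough at any positive temperature. The contact spring carries a large, slowly varying extension, so its modulation acts on each segment as an ordinary periodic force.

The line shape becomes explicit in two limits. Define, on the band $V_\alpha<\Omega^2<V_\alpha+4k_\alpha$,

$$
\rho^h_\alpha(\Omega)=\frac{|\Omega|}{k_\alpha}\sqrt{\frac{V_\alpha+4k_\alpha-\Omega^2}{\Omega^2-V_\alpha}},\tag{14}
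$$

and let $\rho^h_\alpha=0$ elsewhere.

**Corollary.** The quantity $\limsup_{N\to\infty}\sup_\omega|4\tilde e_\alpha/U-\tilde\rho^h_\alpha|$ tends to zero if $V_\alpha\to0$ or if $T_\alpha\to0$.

*Proof.* Gaussian integration by parts gives $v(\tau)=\langle\partial p_y(\tau)/\partial p_y(0)\rangle$. The variational equation has on-site stiffness $V\cos2\pi q_i$. Let $v^h$ be the result of replacing this stiffness by $V$. Duhamel's formula in $\ell^2$ gives

$$|v-v^h|\le Ce^{C\tau}V\max_i\langle1-\cos2\pi q_i\rangle^{1/2},$$

with $C$ independent of $n$ and $T$.

Put $\beta=V/4\pi^2T$. The density of $\theta_i$ is $e^{\beta\cos2\pi\theta}$ times a function built from $g$ and $e^{\beta\cos2\pi\theta}$ by products and circular convolutions. These operations preserve nonnegative even functions that are nonincreasing on $[0,\frac12]$. Chebyshev's association inequality then gives $\langle\cos2\pi q_i\rangle\ge I_1(\beta)/I_0(\beta)$, where $I_0,I_1$ are modified Bessel functions. Hence $v-v^h\to0$ in either limit, uniformly in $n$.

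The Taylor coefficients of $v^h$ agree up to order $n$ with those of the undamped semi-infinite chain, and the generators are uniformly bounded. So, as $n\to\infty$,

$$v^h\to\frac2\pi\int_0^\pi\cos^2\frac\kappa2\,\cos\Big(\tau\sqrt{V+4k\sin^2\tfrac\kappa2}\Big)d\kappa ,$$

whose transform is (14). Dominated convergence and (10) finish the proof. ∎

Consider now the family of Ref. [3] with $\lambda<1$, and the two limits in turn.

*Harmonic regime, $V_\alpha\to0$.* The curves (14) are semicircles, $\sqrt{4k_\alpha-\omega^2}/k_\alpha$. They have equal areas, so the softer side is taller by the factor $\lambda^{-1/2}$. Both bands start at zero, and their overlap is simply the narrower band. This explains qualitatively why Ref. [3] found the main peak inside the overlap and the larger flux on the softer side. Nevertheless, a fraction

$$1-\frac2\pi\Big[\arcsin\sqrt\lambda+\sqrt{\lambda(1-\lambda)}\Big]$$

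of the left curve lies outside the overlap. This is 45% for $\lambda=0.2$.

*Low temperature, $V_\alpha>0$.* Near the lower band edge, $\rho^h_\alpha\simeq a_\alpha(\Omega-\sqrt{V_\alpha})^{-1/2}$, with $a_R=\lambda^{-1/4}a_L>a_L$. The smoothed peaks have heights asymptotically proportional to $a_\alpha\delta^{-1/2}$, and the curves stay bounded away from these edges. Take $\delta$ small, then the temperatures low, then $N$ large. The absolute maximum of $\tilde e_L+\tilde e_R$ then lies arbitrarily close to $\sqrt{V_R}$. Any overlap begins at $\sqrt{V_L}>\sqrt{V_R}$, so the main resonance is outside it.

We turn to heat pumping, and no longer assume that $k_0$ is small. Fix $N$, $\gamma$, $k_0$, both temperatures and the cold segment. Set

$$k_L=k/\lambda,\qquad V_L=V/\lambda,$$

with $k>0$ and $V\ge0$ fixed. The choice $(k,V)=(k_R,V_R)$ is the family of Ref. [3].

The normal modes of the hot segment about $q=0$ have shapes and frequencies

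$$
\phi_b(i)=\frac{2\sin i\kappa_b}{\sqrt{2n+1}},\qquad\Omega_b=\sqrt{\frac{V+4k\sin^2(\kappa_b/2)}{\lambda}},\qquad\kappa_b=\frac{(2b-1)\pi}{2n+1},
$$

for $b=1,\dots,n$. Choose a mode $a$ and a fixed detuning $\Delta$, and drive at $\omega=\Omega_a-\Delta$. Write $\phi=\phi_a(n)$ and $\eta=\gamma\phi_a(1)^2/2$, both of which are nonzero. A star denotes equilibrium quantities of the cold segment with the extra potential $k_0y^2/2$. In particular, $C_*$ and $\rho_*$ replace $C_y$ and $\rho_R$.

**Theorem 3.** As $\lambda\to0$,

$$
J_R=-\frac{k_0^2\phi^2\eta\,T_R\,\Delta}{2\Omega_a}\int\frac{d\Omega}{2\pi}\,\frac{\rho_*(\Omega)}{(\Omega^2+\eta^2-\Delta^2)^2+4\eta^2\Delta^2}+O(\lambda),\tag{15}
$$

$$
J_L=\frac{k_0^2\phi^2}{4}\int_0^\infty e^{-\eta\tau}\cos\Delta\tau\;C_*(\tau)\,d\tau+O(\sqrt\lambda).\tag{16}
$$

These formulas hold in the following senses.

(a) They hold in the periodic state, for every $k_0$, if $q=0$ is the only mechanical equilibrium of the hot segment. A sufficient condition is $V\le16k\sin^2[\pi/(4n+2)]$.

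(b) For every $k_0$, $k$ and $V$, they hold for the mean fluxes over $[0,t]$ of a lattice started at $z=0$, whenever $\lambda^{-1}\le t\le e^{c/\lambda}$.

(c) For every $k$ and $V$, Eq. (15) holds for the coefficient $k_0^2j_R$ of Theorem 1, with $\rho_R$ in place of $\rho_*$.

For $\Delta>0$ the first term of (15) is negative and of order $\sqrt\lambda$. The first term of (16) is positive, being a Lorentzian average of a spectral density. The lattice is therefore a heat pump for small $\lambda$, **whatever the ratio $T_L/T_R$**. By (c) and Theorem 1, it pumps in the true periodic state for arbitrary $V/k$, provided $\lambda$ and then $k_0$ are taken small.

*Proof.* Put $\epsilon=\sqrt\lambda$. All constants below are independent of $\epsilon$. Include $k_0y^2/2$ in the cold segment, whose generator becomes $\mathcal L_*$. The remaining force on $y$ is

$$F=k_Cx-k_0y\sin\omega t .$$

Note that $|x|\le C\epsilon H_L^{1/2}$.

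*Step 1: moment bounds.* Let $Y_R$ be the quadratic form of the Lemma, so that $\mathcal L_*Y_R\le-c|z_R|^2+C$. Define

$$\hat Y_R=Y_R-\frac{k_0}{\omega}\cos\omega t\;y\,\partial_{p_y}Y_R .$$

The time derivative of the correction cancels the contribution of the oscillating part of $F$. Since $\omega^{-1}=O(\epsilon)$,

$$
\mathcal G\hat Y_R\le-c|z_R|^2+C\epsilon H_L+C.\tag{17}
$$

For the hot segment use $Z=(q,P)$, with $P=\epsilon p$. Then $\epsilon^2H_L=\mathcal H(Z)$ is an $\epsilon$-independent Hamiltonian comparable to $|Z|^2$. Let $Z(u)$ be its Hamiltonian flow. In case (a),

$$
\int_0^1P_1(u)^2\,du\ge c|Z(0)|^2.\tag{18}
$$

Indeed, if the integral vanishes then $q_1$ is constant. The equations of motion then make $q_2,\dots,q_n$ constant in turn, so $Z$ is an equilibrium and $Z=0$. As $|Z|\to0$ or $|Z|\to\infty$, the flow divided by $|Z|$ converges to a linear flow with on-site stiffness $V$ or $0$. The same argument applies to these flows, and compactness gives (18). The sufficient condition in (a) follows from $\sin u/u>-1/4$, which makes $q\cdot\nabla_q\mathcal H>0$ for $q\ne0$.

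Define

$$Q(Z)=-\int_0^1(1-u)P_1(u)^2\,du .$$

Its derivative along the flow is $P_1^2-\int_0^1P_1(u)^2du$. It also satisfies $|Q|\le C|Z|^2$, $|\nabla Q|\le C|Z|$ and $|\nabla^2Q|\le C(1+|Z|)$.

Set $Y_L=H_L+\gamma Q/\epsilon=H_L\,[1+O(\epsilon)]$. We have

$$\mathcal GH_L=-\gamma p_1^2+\gamma T_L+k_C(y-x)p_x .$$

By (18), the Hamiltonian motion of $\gamma Q/\epsilon$ contributes at most $\gamma p_1^2-cH_L$. Its remaining contributions are $O(\epsilon)(1+H_L+y^2)$. Therefore

$$
\mathcal GY_L\le-cH_L+Cy^2+C.\tag{19}
$$

For a large constant $M$ and small $\epsilon$, Eqs. (17) and (19) show that $Y=1+Y_L+M\hat Y_R$ satisfies (3) uniformly in $\epsilon$. All moments of $H_L$ and $z_R$ are thus uniformly bounded in case (a).

In case (b), Eq. (18) still holds for $|Z|\le r$ and for $|Z|\ge1/r$, with some small $r$. So (3) holds in $|Z|\le r$, while $\mathcal GY\le-cY+C/\lambda$ everywhere. The latter bound gives $\mathbb EY^m\le C_m\lambda^{-m}$ at all times.

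For small $\mu>0$ we have $\mathcal Ge^{\mu Y}\le C$ in $|Z|\le r$, and $Y\ge c/\lambda$ on the boundary of this region. The probability of leaving it before time $t$ is therefore at most $C(1+t)e^{-c'/\lambda}$. Paths that have not left contribute a bounded amount to each moment. By the Cauchy-Schwarz inequality, so do the other paths when $t\le e^{c'/2\lambda}$.

In case (b), let $E$ denote the average over $[0,t]$. Then $E[\mathcal Gf]=O(1/t)=O(\epsilon^2)$ for every $f$ used below. This error is harmless, so Steps 2 and 3 cover both (a) and (b).

*Step 2: the cold segment.* Let $f\in\mathcal P$ be a fixed cold observable. For integer $l\ne0$, the identity $E[\mathcal G(e^{\mathrm il\omega t}f)]=0$ gives

$$
E[e^{\mathrm il\omega t}f]=O(\epsilon).\tag{20}
$$

By the Lemma there is $\psi\in\mathcal P$ with $\mathcal L_*\psi=\langle f\rangle_*-f$. Using (20) and $x=O(\epsilon)$,

$$
E[f]=\langle f\rangle_*+E[F\partial_{p_y}\psi]=\langle f\rangle_*+O(\epsilon).\tag{21}
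$$

Stationarity of $\cos\omega t\;yp_y$ gives

$$\omega E[\sin\omega t\;yp_y]=E\big[\cos\omega t\,(\mathcal L_*(yp_y)+yF)\big]=O(\epsilon).$$

The parametric heating of the cold side is thus $O(\epsilon^2)$. Energy balance now yields

$$
J_R=E[Fp_y]=E[k_Cxp_y]+O(\epsilon^2),\qquad J_L=E[k_Cyp_x]+O(\epsilon).\tag{22}
$$

*Step 3: the resonant mode.* Introduce the hot amplitudes $A_b=\sum_i\phi_b(i)(p_i+\mathrm i\Omega_bq_i)$, which have bounded moments. The anharmonic part of the hot force is bounded by $C\epsilon^{-2}|q|^3\le C\epsilon H_L^{3/2}$. Apart from noise, and with an error that is $O(\epsilon)$ in every moment,

$$\dot A_b=\mathrm i\Omega_bA_b-\gamma\phi_b(1)p_1+\phi_b(n)k_Cy+O(\epsilon).$$

Put $M_{b,l}(f)=E[e^{-\mathrm il\omega t}A_bf]$. The two reservoirs are independent, so stationarity gives

$$
\begin{aligned}
&\mathrm i(\Omega_b-l\omega)M_{b,l}(f)+M_{b,l}(\mathcal L_*f)\\
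&\quad+E\Big[e^{-\mathrm il\omega t}\big(A_bF\partial_{p_y}f+[\phi_b(n)k_Cy-\gamma\phi_b(1)p_1]f\big)\Big]=O(\epsilon).
\end{aligned}\tag{23}
$$

Every term after the first is bounded. Hence $M_{b,l}(f)=O(\epsilon)$ unless $\Omega_b=l\Omega_a$. The frequencies are distinct and positive, so this covers all $l\le0$, the case $l=1$ with $b\ne a$, and the pair $(b,l)=(a,2)$.

Now take $(b,l)=(a,1)$ in (23), and consider the three terms in the expectation.

- The term with $F$ involves only $x$, $M_{a,0}$ and $M_{a,2}$, so it is $O(\epsilon)$.
- By (20) and (21), the driving term is $(k_0\phi/2\mathrm i)\langle yf\rangle_*+O(\epsilon)$.
- Since $p_1=\sum_b\phi_b(1)\,\mathrm{Re}A_b$, the friction term is $-\eta M_{a,1}(f)+O(\epsilon)$.

Therefore

$$M_{a,1}\big((\mathrm i\Delta-\eta+\mathcal L_*)f\big)=-\frac{k_0\phi}{2\mathrm i}\langle yf\rangle_*+O(\epsilon).$$

For $f_0=y$ or $f_0=p_y$, choose $f=\int_0^\infty e^{(\mathrm i\Delta-\eta)\tau}e^{\tau\mathcal L_*}f_0\,d\tau$. This function belongs to $\mathcal P$ and satisfies $(\mathrm i\Delta-\eta+\mathcal L_*)f=-f_0$. Expanding $k_C$ in exponentials, we find

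$$
E[k_CA_bf_0]=\delta_{ab}\,\frac{k_0^2\phi}{4}\int_0^\infty e^{(\mathrm i\Delta-\eta)\tau}\langle y(0)f_0(\tau)\rangle_*\,d\tau+O(\epsilon).
$$

Insert this in (22), using $p_x=\sum_b\phi_b(n)\,\mathrm{Re}A_b$ and $x=\sum_b\phi_b(n)\,\mathrm{Im}A_b/\Omega_b$. The result is (16) together with

$$
J_R=\frac{k_0^2\phi^2}{4\Omega_a}\int_0^\infty e^{-\eta\tau}\sin\Delta\tau\;C_*'(\tau)\,d\tau+O(\epsilon^2).\tag{24}
$$

Equation (15) follows from $C_*'(\tau)=-T_R\int\rho_*(\Omega)\,\Omega^{-1}\sin\Omega\tau\,d\Omega/2\pi$ and

$$\int_0^\infty e^{-\eta\tau}\sin\Delta\tau\,\sin\Omega\tau\,d\tau=\frac{2\eta\Delta\Omega}{(\Omega^2+\eta^2-\Delta^2)^2+4\eta^2\Delta^2}.$$

*Step 4: case (c).* We evaluate (8) and (9). The cold correlations do not depend on $\epsilon$, and they decay exponentially together with their derivatives. The hot potential lies between two positive quadratic forms of size $\epsilon^{-2}$, so $q=O(\epsilon)$ in every Gibbs moment.

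The term $C_xv_R$ therefore contributes $O(\epsilon^2)$. So does $D_R$, because $\int_0^\infty D_R\,d\tau=0$ and its cosine transform is $O(\omega^{-2})$.

It remains to evaluate $-C_x'(\tau)=\langle p_x(0)x(\tau)\rangle$. Compare the hot dynamics with its linearization at $q=0$, using the same initial data and noise. The damped linear flow does not increase the energy norm, and the anharmonic force is $O(\epsilon)$ in $L^2$. The two values of $x(\tau)$ thus differ by $O(\epsilon^2\tau)$.

First-order perturbation theory gives the linear eigenvalues $\pm\mathrm i\Omega_b-\eta_b+O(\epsilon)$, where $\eta_b=\gamma\phi_b(1)^2/2$. The eigenvectors change by $O(\epsilon)$ in the energy norm. Hence

$$-\frac{C_x'(\tau)}{T_L}=\sum_b\frac{\phi_b(n)^2}{\Omega_b}\,e^{-\eta_b\tau}\sin\Omega_b\tau+O\big(\epsilon^2(1+\tau)\big).$$

In (8), every rapidly oscillating term gains a further factor $\epsilon$ on integration by parts. The only slow term comes from $\cos\omega\tau\sin\Omega_a\tau$. It gives (24), with $C_y$ in place of $C_*$. ∎

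The cooling power has a lower bound that requires no knowledge of the nonlinear spectrum. Put $\mathcal K=k_R+k_0+V_R\cos2\pi y$. The equations of motion give the second and fourth moments of $\rho_*\,d\Omega/2\pi$:

$$\frac{\langle\dot p_y^2\rangle_*}{T_R}=\langle\mathcal K\rangle_*,\qquad\frac{\langle\ddot p_y^2\rangle_*}{T_R}=\langle\mathcal K^2\rangle_*+k_R^2 .$$

Choose $\Delta=\sqrt{k_R+k_0+\eta^2}$. The mean of the denominator in (15) is then at most $k_R^2+V_R^2+4\eta^2\Delta^2$. In cases (a) and (b), Jensen's inequality gives

$$
-J_R\ \ge\ \frac{k_0^2\phi^2\eta\,\Delta\,T_R}{2\Omega_a\,(k_R^2+V_R^2+4\eta^2\Delta^2)}-O(\lambda).\tag{25}
$$

## IV. Concluding remarks

We have obtained the weak-coupling fluxes of the driven segmented FK lattice at arbitrary anharmonicity. The drive delivers the same frequency-integrated heat to both reservoirs. In long lattices each reservoir receives it according to the spectrum of its own segment. The resonance range is therefore the union of the two bands, not their intersection. This agrees qualitatively with the separate left and right maxima seen in Ref. [5].

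The same model, with the same sinusoidal modulation, pumps heat against any temperature ratio when it is driven just below a normal mode of a sufficiently stiff hot segment. This answers the question raised in Refs. [3,5]. The pumping frequencies lie far above the band of the cold segment, where the overlap criterion predicts no resonance.

These results are asymptotic. Theorems 1 and 2 take $k_0\to0$ at fixed $N$, and Theorem 2 has a finite frequency resolution. The threshold in $\lambda$ for pumping depends on the other parameters, including $N$, and the coefficient of performance is of order $\sqrt\lambda$. We have not computed these thresholds, and we make no quantitative claim for the simulated values $N=32$, $k_0=0.05$, $\lambda=0.2$. When $k_0$ is not small and the hot segment has metastable states, pumping is established for exponentially long times. Whether it persists in the final periodic state in that case remains open.

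## References

[1] N. Li, J. Ren, L. Wang, G. Zhang, P. Hänggi, and B. Li, Rev. Mod. Phys. **84**, 1045 (2012).

[2] N. Beraha, A. Soba, R. Barreto, and M. F. Carusela, Physica A **433**, 9 (2015).

[3] M. Romero-Bastida, arXiv:2011.05883.

[4] M. Romero-Bastida and A. G. Martínez-Rosas, arXiv:2212.14063.

[5] M. Romero-Bastida, arXiv:2411.09775.

[6] B.-Q. Ai, D. He, and B. Hu, Phys. Rev. E **81**, 031124 (2010).

[7] S. Zhang, J. Ren, and B. Li, Phys. Rev. E **84**, 031122 (2011).

[8] E. C. Cuansing and J.-S. Wang, Phys. Rev. E **82**, 021116 (2010).

[9] N. Beraha, A. Soba, and M. F. Carusela, arXiv:1604.07714.

[10] L. Arrachea, E. R. Mucciolo, C. Chamon, and R. B. Capaz, Phys. Rev. B **86**, 125424 (2012); N. Freitas and J. P. Paz, arXiv:1607.04234.

[11] M. I. Dykman, Sov. Phys. Solid State **20**, 1306 (1978); reviewed in arXiv:1112.2407.

[12] P. L. Garrido, T. Komorowski, J. L. Lebowitz, and S. Olla, arXiv:2307.09535 and arXiv:2503.23527.

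[13] S. Darshan, A. Iacobucci, S. Olla, and G. Stoltz, arXiv:2507.11319, and references therein.

[14] L. Rey-Bellet and L. E. Thomas, Commun. Math. Phys. **225**, 305 (2002).

[15] A. Guillin and F.-Y. Wang, J. Differential Equations **253**, 20 (2012).

[16] M. Hairer, J. C. Mattingly, and M. Scheutzow, Probab. Theory Relat. Fields **149**, 223 (2011).

[17] I. A. Ibragimov, Theory Probab. Appl. **7**, 349 (1962).
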